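\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title[Short proofs for nonlinear reconstructions]{Short proofs for iterative and sparse reconstructions from nonlinear measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Tang proved two main theorems on the recovery of a signal from nonlinear measurements. The first part of this note concerns their iterative algorithm for localized maps. We derive its convergence, its stability and the underlying fixed point theorem from one bound on a joint spectral radius.

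The second part concerns their theorem on sparse recovery by norm minimization. We prove it with one orthogonal projection and one scalar inequality, under a weaker hypothesis and with smaller constants. The same argument gives their result for maps close to a restricted isometry, without passing through the almost linear property.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cB({\mathbf X},{\mathbf Y})$ is the space of bounded linear operators from ${\mathbf X}$ to ${\mathbf Y}$, $\cB({\mathbf X})=\cB({\mathbf X},{\mathbf X})$, and derivatives are taken in the sense of Fr\'echet. A norm without subscript is a Hilbert space norm.

Let $\bB$ be a Banach space that contains a Hilbert space $\bH$. Let $\cA$ be a Banach algebra of operators on $\bB$ that restrict to bounded operators on $\bH$. We call $\cA$ a {\em differential algebra} for $(\bB,\bH)$ if there are constants $c,K>0$ and $\theta\in(0,1]$ such that
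\begin{equation}\label{imbed}
\|S\|_{\cB(\bB)}\le c\|S\|_{\cA}
\end{equation}
and
\begin{equation}\label{diff}
\|SU\|_{\cA}\le K\Big(\|S\|_{\cB(\bH)}^{\theta}\|S\|_{\cA}^{1-\theta}\|U\|_{\cA}
+\|U\|_{\cB(\bH)}^{\theta}\|U\|_{\cA}^{1-\theta}\|S\|_{\cA}\Big)
\end{equation}
for all nonzero $S,U\in\cA$. Typical examples are algebras of matrices with off-diagonal decay, acting on $\bH=\ell^2$ and $\bB=\ell^p$, $2\le p\le\infty$.

Let $F$ be a map between Banach spaces, and let $T$ be a linear operator that roughly follows its derivative. To recover $x^0$ from the data $z_\epsilon=F(x^0)+\epsilon$, one may run the Van-Cittert iteration
\begin{equation}\label{iteration}
x_{n+1}=x_n-\mu T^*(F(x_n)-z_\epsilon),\quad n\ge0.
\end{equation}
The first main theorem of Sun and Tang \cite[Theorem 3.1]{ST} gives exponential convergence and stability of \eqref{iteration} when the operators $T^*F'(x)$ stay bounded in a differential algebra. It extends work of Sun on $\ell^p$ \cite{Sun14}, and it rests on a fixed point theorem \cite[Theorem 3.2]{ST}. Their proof bounds products of $n$ averaged derivatives by solving a recursion along the binary digits of $n$. That argument is then invoked again for uniqueness, and a third time for stability, where an operator is inverted in $\cA$. This suggests our first question.

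\smallskip
\noindent{\bf Question 1}: {\em Do convergence, uniqueness and stability follow from one estimate, obtained without solving the recursion?}
\smallskip

In Section \ref{localized.section} we show that they do. Taking $n$-th roots turns the recursion into the inequality $\rho^2\le r^\theta\rho^{2-\theta}$ for a joint spectral radius $\rho$ in the sense of Rota and Strang \cite{RS}. For the powers of a single element this is Brandenburg's trick \cite{Br}, a familiar tool for Wiener's lemma \cite{ShinSun}. The chain rule then bounds the Lipschitz constants of the iterates, and all three conclusions follow by summing a geometric series, as in Weissinger's form of the contraction principle \cite{We}.

\bigskip

Now let $\bH_1,\bH_2$ be Hilbert spaces, let $\bM$ be a Banach space, and let $\bA=\bigcup_{i\in I}\bA_i$ be a union of closed subspaces of $\bH_1$, with $\bA\subset\bM\subset\bH_1$. Write $P_i$ for the orthogonal projection onto $\bA_i$, and put
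$$\sigma(x)=\inf_{z\in\bA}\|x-z\|_{\bM},\quad x\in\bM.$$
In this note $(\bA,\bM,\bH_1)$ is called a {\em sparse approximation triple} if the following hold.
\begin{itemize}
\item[(i)] The inclusion $\bM\subset\bH_1$ is continuous, and there is a constant $s_\bA$ with $\|z\|_\bM\le\sqrt{s_\bA}\,\|z\|$ for all $z\in\bA$.
\item[(ii)] Each $x\in\bM$ has a best approximator of the form $x_\bA=P_ix$, that is, $\|x-x_\bA\|_\bM=\sigma(x)$. There is a constant $a_\bA$ with
\begin{equation}\label{ratio}
\|(x-x_\bA)_\bA\|\le\sqrt{a_\bA}\,\|x_\bA\|_\bM,\quad x\in\bM.
\end{equation}
\item[(iii)] $\|x\|_\bM=\|P_ix\|_\bM+\|x-P_ix\|_\bM$ for all $x\in\bM$ and $i\in I$.
\item[(iv)] The linear span of $\bA$ is dense in $\bH_1$.
\end{itemize}
Every triple in the sense of \cite{ST} qualifies, with the constants $s_\bA$ and $a_\bA$ defined there. Indeed, the proximinality and common-best-approximator axioms of \cite{ST} say that best approximators exist and that the one from $\bA_i$ is $P_ix$. This gives (ii), and the other three axioms give (i), (iii) and (iv). We abbreviate $t=\sqrt{a_\bA s_\bA}$. For $s$-sparse vectors in $\ell^1\subset\ell^2$ one has $s_\bA=s$, $a_\bA=1/s$ and $t=1$.

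Following \cite{ST}, a map $F:\bH_1\to\bH_2$ has the {\em sparse Riesz property} if
\begin{equation}\label{riesz}
\|x\|\le D\|F(x)\|+\beta\sqrt{a_\bA}\,\sigma(x),\quad x\in\bM,
\end{equation}
and the {\em almost linear property} if, for all $x,y\in\bM$,
\begin{equation}\label{almost}
\|F(x)-F(y)-F(x-y)\|\le\gamma_1\|x-y\|+\gamma_2\sqrt{a_\bA}\,(\sigma(x)+\sigma(y)).
\end{equation}
Here $D>0$ and $\beta,\gamma_1,\gamma_2\ge0$. Under these two assumptions, the second main theorem of Sun and Tang \cite[Theorem 4.1]{ST} bounds the distance from a signal $x^0\in\bM$ to a minimizer
\begin{equation}\label{minimizer}
x^*\in{\rm argmin}\,\big\{\|x\|_\bM:\ x\in\bM,\ \|F(x)-F(x^0)\|\le\varepsilon\big\}.
\end{equation}
Their proof, like that of its linear predecessor \cite{Sun11}, decomposes the error. Two sparse pieces are estimated by a coupled system of inequalities, and the remainder by means of an infinite greedy expansion.

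\smallskip
\noindent{\bf Question 2}: {\em Can the error $x^*-x^0$ be estimated as a whole, with no greedy expansion?}
\smallskip

We do so in Section \ref{sparse.section}. The left side of \eqref{riesz} is already the full norm, and all the $\sigma$-terms arising from \eqref{riesz} and \eqref{almost} are controlled by one quantity, $2\sigma(x^0)+\sqrt{s_\bA}\,\|x^*-x^0\|$. This control is a variant of the cone inequality of compressed sensing \cite{CRT}, which is also the basis of the null space arguments for linear measurements in \cite[Chapter 4]{FR} and \cite{JKN}. Later work on nonlinear measurements, such as \cite{KG} and \cite{CM}, deals with other decoders. We know of no proofs of the two theorems in their full generality besides those in \cite{ST}.

Finally, Sun and Tang treat maps close to a restricted isometry \cite[Theorem 5.4]{ST} by verifying \eqref{riesz} and \eqref{almost} in two further theorems.

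\smallskip
\noindent{\bf Question 3}: {\em Is the almost linear property needed for such maps?}
\smallskip

In Section \ref{rip.section} we see that it is not, since $F(x^*)$ can be compared with $F(x^0)$ directly. No result of \cite{ST} is used in any of our proofs.

\section{Iterative reconstruction for localized maps}\label{localized.section}

In this section, we prove that the iteration \eqref{iteration} is convergent and stable.

\begin{thm}\label{iteration.thm}
For $i=1,2$, let $\bB_i$ be a Banach space containing a Hilbert space $\bH_i$, and let $\cA$ be a differential algebra for $(\bB_1,\bH_1)$ that contains the identity. Let $F:\bB_1\to\bB_2$ be differentiable and let $T\in\cB(\bH_1,\bH_2)$. Assume the following.
\begin{itemize}
\item[(a)] The adjoint of $T$ has an extension $T^*\in\cB(\bB_2,\bB_1)$, and the operators $T^*F'(x)$, $x\in\bB_1$, form a bounded subset of $\cA$.
\item[(b)] Each $F'(x)$ maps $\bH_1$ into $\bH_2$. There are positive constants $A_T$, $B_T$, $A_F$, $B_F$ and a constant $\beta_{F,T}\in[0,\sqrt2)$ such that, for all $x\in\bB_1$ and all unit vectors $u\in\bH_1$,
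$$A_T\le\|Tu\|\le B_T,\qquad A_F\le\|F'(x)u\|\le B_F,$$
and
\begin{equation}\label{angle}
\Big\|\frac{F'(x)u}{\|F'(x)u\|}-\frac{Tu}{\|Tu\|}\Big\|\le\beta_{F,T}.
\end{equation}
\end{itemize}
Let the relaxation factor satisfy
\begin{equation}\label{mu}
0<\mu<(2-\beta_{F,T}^2)\frac{A_TA_F}{B_T^2B_F^2}.
\end{equation}
Then for all $x_0,x^0\in\bB_1$ and $\epsilon\in\bB_2$, the sequence \eqref{iteration} with $z_\epsilon=F(x^0)+\epsilon$ converges exponentially in $\bB_1$. Its limit $x_\infty$ satisfies
\begin{equation}\label{stability}
\|x_\infty-x^0\|_{\bB_1}\le C\|\epsilon\|_{\bB_2},
\end{equation}
where $C$ does not depend on $x_0$, $x^0$ or $\epsilon$.
\end{thm}

The proof relies on the following fixed point theorem, in which $G^n$ is the $n$-th iterate of $G$. With $\cS=\{G'(x):x\in\bB\}$, it contains \cite[Theorem 3.2]{ST}.

\begin{thm}\label{fixed.thm}
Let $\cA$ be a differential algebra for $(\bB,\bH)$, let $0\le r<r_1<1$, and let $\cS$ be a nonempty bounded subset of $\cA$ with $\|S\|_{\cB(\bH)}\le r$ for all $S\in\cS$. Then every differentiable map $G:\bB\to\bB$ whose derivative takes values in $\cS$ has a unique fixed point $x_\infty$, and
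\begin{equation}\label{fixed.estimate}
\|G^n(x)-x_\infty\|_\bB\le C_1r_1^n\|G(x)-x\|_\bB,\quad x\in\bB,\ n\ge0,
\end{equation}
with the same constant $C_1$ for all such $G$.
\end{thm}

\begin{proof}
Put $b_n=\sup\{\|S_1\cdots S_n\|_\cA:\ S_1,\ldots,S_n\in\cS\}$. Since $b_{m+n}\le b_mb_n$, the limit $\rho=\lim_{n\to\infty}b_n^{1/n}$ exists and is finite, by Fekete's lemma. Applying \eqref{diff} to the two halves of a product of length $2n$ gives
\begin{equation}\label{doubling}
b_{2n}\le 2Kr^{n\theta}b_n^{2-\theta}.
\end{equation}
Take $n$-th roots and let $n\to\infty$. Then $\rho^2\le r^\theta\rho^{2-\theta}$, and so $\rho\le r<r_1$. Hence there is $C_0\ge1$ with $cb_n\le C_0r_1^n$ for all $n\ge1$.

By the chain rule, $(G^n)'(x)$ is a product of $n$ members of $\cS$. So \eqref{imbed} and the mean value inequality yield
\begin{equation}\label{lipschitz}
\|G^n(x)-G^n(y)\|_\bB\le C_0r_1^n\|x-y\|_\bB,\quad x,y\in\bB,\ n\ge0.
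\end{equation}
In particular $G$ has at most one fixed point. Taking $y=G(x)$ in \eqref{lipschitz} and summing, we see that $G^n(x)$ converges and that its limit satisfies \eqref{fixed.estimate} with $C_1=C_0/(1-r_1)$. The limit is a fixed point because $G$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iteration.thm}]
We have $x_n=G^n(x_0)$ for $G(x)=x-\mu T^*(F(x)-z_\epsilon)$. The derivatives $G'(x)=I-\mu T^*F'(x)$ form a bounded set $\cS\subset\cA$, which does not depend on $z_\epsilon$. For a unit vector $u\in\bH_1$, squaring \eqref{angle} gives $2\,{\rm Re}\langle F'(x)u,Tu\rangle\ge(2-\beta_{F,T}^2)A_TA_F$. Therefore
$$\|G'(x)u\|^2\le1-\mu(2-\beta_{F,T}^2)A_TA_F+\mu^2B_T^2B_F^2=:r^2,$$
and $r<1$ by \eqref{mu}. Thus Theorem \ref{fixed.thm} applies. With $x=x_0$, the estimate \eqref{fixed.estimate} is the exponential convergence. With $x=x^0$ and $n=0$ it gives \eqref{stability}, since $G(x^0)-x^0=\mu T^*\epsilon$.
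\end{proof}

\begin{rem}
Theorem \ref{iteration.thm} contains \cite[Theorem 3.1]{ST}. There $F'$ is bounded in an operator space $\cB$, the adjoint $T^*$ lies in a space $\cB^*\subset\cB(\bB_2,\bB_1)$, and multiplication $\cB^*\times\cB\to\cA$ is bounded. This gives (a). The range of $\mu$ in that theorem is \eqref{mu} with the optimal constants in (b), and it is empty unless $A_T,B_T,A_F,B_F$ are positive and finite. We have used neither the continuity of $F'$ nor the density of $\bH_i$ in $\bB_i$, so the pair $\ell^2\subset\ell^\infty$ is covered too.

The inequality \eqref{doubling} already appears in \cite{ST}, where solving it yields an explicit bound for $b_n$. Our argument gives the same rates $r_1\in(r,1)$ but no formula for $C_1$. None is claimed in the statements of their two theorems.
\end{rem}

\section{Sparse reconstruction by norm minimization}\label{sparse.section}

In this section, we bound the error of the minimizer \eqref{minimizer}.

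\begin{thm}\label{sparse.thm}
Let $(\bA,\bM,\bH_1)$ be a sparse approximation triple, and let $F:\bH_1\to\bH_2$ satisfy \eqref{riesz} and \eqref{almost}. Put $\lambda=\beta+D\gamma_2$ and assume that
$$\kappa:=1-D\gamma_1-\lambda t>0.$$
Then for $x^0\in\bM$ and $\varepsilon\ge0$, every solution $x^*$ of \eqref{minimizer} satisfies
\begin{equation}\label{errorH}
\|x^*-x^0\|\le\frac{2\lambda}{\kappa}\sqrt{a_\bA}\,\sigma(x^0)+\frac{D}{\kappa}\,\varepsilon
\end{equation}
and
\begin{equation}\label{errorM}
\|x^*-x^0\|_\bM\le\Big(2+\frac{4\lambda t}{\kappa}\Big)\sigma(x^0)+\frac{2D}{\kappa}\sqrt{s_\bA}\,\varepsilon.
\end{equation}
\end{thm}

\begin{proof}
Set $h=x^*-x^0$. Choose $P=P_i$ so that $Q=I-P$ satisfies $\|Qx^0\|_\bM=\sigma(x^0)$. Since $x^0$ is admissible in \eqref{minimizer}, property (iii) gives
$$\|Px^*\|_\bM+\|Qx^*\|_\bM\le\|Px^0\|_\bM+\|Qx^0\|_\bM.$$
Hence
$$\|Qx^*\|_\bM+\|Qx^0\|_\bM\le2\sigma(x^0)+\|Ph\|_\bM.$$
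The left side is at least $\sigma(x^*)+\sigma(x^0)$, and also at least $\|Qh\|_\bM\ge\sigma(h)$. On the right, $\|Ph\|_\bM\le\sqrt{s_\bA}\,\|h\|$ by (i). Thus
\begin{equation}\label{cone1}
\max\{\sigma(h),\ \sigma(x^*)+\sigma(x^0)\}\le2\sigma(x^0)+\sqrt{s_\bA}\,\|h\|
\end{equation}
and
\begin{equation}\label{cone2}
\|h\|_\bM=\|Ph\|_\bM+\|Qh\|_\bM\le2\sigma(x^0)+2\sqrt{s_\bA}\,\|h\|.
\end{equation}
Now use \eqref{riesz}, then \eqref{almost} together with $\|F(x^*)-F(x^0)\|\le\varepsilon$, and then \eqref{cone1}:
\begin{align*}
\|h\|&\le D\|F(h)\|+\beta\sqrt{a_\bA}\,\sigma(h)\\
&\le D\varepsilon+D\gamma_1\|h\|+D\gamma_2\sqrt{a_\bA}\,(\sigma(x^*)+\sigma(x^0))+\beta\sqrt{a_\bA}\,\sigma(h)\\
&\le D\varepsilon+2\lambda\sqrt{a_\bA}\,\sigma(x^0)+(1-\kappa)\|h\|.
\end{align*}
This is \eqref{errorH}, and inserting it in \eqref{cone2} gives \eqref{errorM}.
\end{proof}

\begin{rem}
Theorem \ref{sparse.thm} contains \cite[Theorem 4.1]{ST}, constants included. The hypothesis there is
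$$\gamma_3:=1-2D\gamma_1-(D\gamma_1+D\gamma_2+\beta)t>0,$$
and $\kappa=\gamma_3+D\gamma_1(1+t)\ge\gamma_3$. The two bounds there are
$$\frac{2+8D\gamma_2+4\beta}{\gamma_3}\sqrt{a_\bA}\,\sigma(x^0)+\frac{(2+t)D}{\gamma_3}\,\varepsilon$$
and, after rearrangement,
$$\Big(2+\frac{(4D\gamma_1+6D\gamma_2+4\beta)t}{\gamma_3}\Big)\sigma(x^0)+\frac{2D}{\gamma_3}\sqrt{s_\bA}\,\varepsilon.$$
Term by term, these are at least the right sides of \eqref{errorH} and \eqref{errorM}.

In the setting of \cite{ST} a minimizer exists: $F$ is continuous, so the admissible set is closed and nonempty, and the proximinality axiom provides a point of it nearest to $0$. Our proof needs only that $x^*$ is admissible and $\|x^*\|_\bM\le\|x^0\|_\bM$. It uses neither \eqref{ratio} nor (iv).
\end{rem}

\section{Maps close to a restricted isometry}\label{rip.section}

In this section, we apply \eqref{cone1} and \eqref{cone2}, whose derivation used no property of $F$, to perturbations of a restricted isometry.

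\begin{thm}\label{rip.thm}
Let $(\bA,\bM,\bH_1)$ be a sparse approximation triple, let $F:\bH_1\to\bH_2$ be continuous, and let $T\in\cB(\bH_1,\bH_2)$. Suppose that $\delta,\gamma\ge0$ satisfy
\begin{equation}\label{rip}
\big|\|Tz\|^2-\|z\|^2\big|\le\delta\|z\|^2,\quad z\in\bA+\bA,
\end{equation}
and
\begin{equation}\label{close}
\|F(x+z)-F(x)-Tz\|\le\gamma\|z\|,\quad x\in\bM,\ z\in\bA.
\end{equation}
Put $\lambda=\sqrt\delta+\gamma$ and assume that $\kappa:=1-\lambda(\sqrt2+t)>0$. Then for $x^0\in\bM$ and $\varepsilon\ge0$, every solution of \eqref{minimizer} satisfies \eqref{errorH} and \eqref{errorM} with these $\lambda,\kappa$ and with $D=1$.
\end{thm}

Here we do need the greedy expansion of \cite[Section 5]{ST}. For completeness, it is proved in Appendix \ref{greedy.appendix}.

\begin{prop}\label{greedy.prop}
In a sparse approximation triple, every $h\in\bM$ is the sum in $\bH_1$ of a series $\sum_{k\ge0}u_k$ with $u_k\in\bA$ and
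$$\sum_{k\ge0}\|u_k\|\le\sqrt2\,\|h\|+\sqrt{a_\bA}\,\sigma(h).$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{rip.thm}]
Expand $h=x^*-x^0$ as in Proposition \ref{greedy.prop}, and put $N=\sum_{k\ge0}\|u_k\|$. Apply \eqref{close} to the successive steps of the path $x^0,\ x^0+u_0,\ x^0+u_0+u_1,\ldots$, which tends to $x^*$. As $F$ and $T$ are continuous, we get $\|F(x^*)-F(x^0)-Th\|\le\gamma N$, and so $\|Th\|\le\varepsilon+\gamma N$.

For unit vectors $u,v\in\bA$, polarization and \eqref{rip} give
$${\rm Re}\big(\langle u,v\rangle-\langle Tu,Tv\rangle\big)\le\frac\delta4\big(\|u+v\|^2+\|u-v\|^2\big)=\delta.$$
Rescaling and summing over all pairs $u_j,u_k$, we obtain $\|h\|^2\le\|Th\|^2+\delta N^2$. By Proposition \ref{greedy.prop} and \eqref{cone1}, it follows that
$$\|h\|\le\varepsilon+\lambda N\le\varepsilon+2\lambda\sqrt{a_\bA}\,\sigma(x^0)+(1-\kappa)\|h\|.$$
This is \eqref{errorH}, and \eqref{errorM} again follows from \eqref{cone2}.
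\end{proof}

\begin{rem}
Let $\delta_{k\bA}$ and $\gamma_{k\bA}$ be the best constants in \eqref{rip} and \eqref{close} when $z$ ranges over sums of $k$ elements of $\bA$. The hypothesis of \cite[Theorem 5.4]{ST} is
$$\sqrt2\big(\sqrt{\delta_{2\bA}}+\gamma_{2\bA}\big)+4\gamma_{4\bA}
+\big(\sqrt{\delta_{2\bA}}+3\gamma_{2\bA}+4\sqrt{\delta_{4\bA}}\big)t<1.$$
It implies $\kappa>0$ for $\delta=\delta_{2\bA}$ and $\gamma=\gamma_{2\bA}$, so Theorem \ref{rip.thm} contains that theorem. The telescoping and polarization steps are those in the proof of \cite[Theorem 5.1]{ST}. The saving comes from starting the path at $x^0$ instead of $0$, which makes \eqref{almost} unnecessary.
\end{rem}

\appendix

\section{Greedy expansion}\label{greedy.appendix}

This appendix supplies the expansion used in Section \ref{rip.section}.

\begin{proof}[Proof of Proposition \ref{greedy.prop}]
Put $h_0=h$, $u_k=(h_k)_\bA$ and $h_{k+1}=h_k-u_k$. By (ii) and (iii), $\|u_k\|_\bM=\|h_k\|_\bM-\|h_{k+1}\|_\bM$, and hence
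\begin{equation}\label{tail}
\sum_{k\ge1}\|u_k\|_\bM\le\|h_1\|_\bM=\sigma(h).
\end{equation}
So $h_k$ converges in $\bM$, and therefore in $\bH_1$, to some $h_\infty$. For each $i\in I$,
$$\|P_ih_k\|_\bM=\|h_k\|_\bM-\|h_k-P_ih_k\|_\bM\le\|h_k\|_\bM-\sigma(h_k)=\|u_k\|_\bM\to0.$$
Thus $P_ih_\infty=0$ for all $i$. By (iv), $h_\infty=0$, that is, $h=\sum_{k\ge0}u_k$.

Since $u_k$ is an orthogonal projection of $h_k$, we have
$$\|u_0\|^2+\|u_1\|^2\le\|u_0\|^2+\|h_1\|^2=\|h\|^2,$$
and so $\|u_0\|+\|u_1\|\le\sqrt2\,\|h\|$. Finally, $\|u_{k+1}\|\le\sqrt{a_\bA}\,\|u_k\|_\bM$ by \eqref{ratio}, and then \eqref{tail} gives $\sum_{k\ge2}\|u_k\|\le\sqrt{a_\bA}\,\sigma(h)$.
\end{proof}

\end{document}
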